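\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{CONJ}{Conjecture}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{NOT}[THM]{Notation}
\newtheorem{CONV}[THM]{Convention}
\newtheorem{RMK}[THM]{Remark}
\newtheorem{EXP}[THM]{Example}

\def\bb{\mathbb}
\def\scr{\mathcal}
\def\Wh{{\rm Wh}}
\def\id{{\rm id}}
\newcommand{\keywd}[1]{\textbf{#1}}

\title{Completeness of the calculus of moves for framed flow categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2018, Lobb, Orson and Sch\"utz conjectured that framed flow categories with the same Cohen-Jones-Segal stable homotopy type are related by a finite sequence of moves modelled on Morse theory. They later proved this in homological width at most three. We prove the conjecture in general, and show that the simplest kind of handle cancellation suffices: both categories sit inside a third, which reduces to either one by deleting free pairs of objects. The number of deletions is at most linear in the number of objects, whatever the moduli spaces are. For flow categories labelled by a group, we show that Whitehead torsion is the only further obstruction.
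\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A framed flow category records the critical points of a Morse or Floer functional, the compactified moduli spaces $\scr M(x,y)$ of flow lines between them, and compatible framings of these spaces. Cohen, Jones and Segal \cite{CJS} associate to it a finite spectrum with one cell for each object. This is how Lipshitz and Sarkar \cite{LS} define the Khovanov homotopy type. Very different flow categories can have the same spectrum, and the papers \cite{JLS, LOS1, LOS2} isolate a list of \emph{moves} which leave it unchanged:
\begin{itemize}
\item[\sc i.] \emph{Perturbation} and \emph{stabilization} of the framed embeddings of the moduli spaces;
\item[\sc ii.] \emph{Handle cancellation}, which removes two objects $x,y$ such that $\scr M(x,y)$ is a point, and glues $\scr M(x,v)\times\scr M(u,y)$ onto each remaining $\scr M(u,v)$; and the related \emph{handle slides};
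\item[\sc iii.] The \emph{extended Whitney trick}, which changes a moduli space by a framed cobordism relative to its boundary.
\end{itemize}
Two framed flow categories are \emph{move equivalent} if a finite sequence of moves and their inverses leads from one to the other. The basic question about this calculus is whether any moves are missing.

\begin{CONJ}[Lobb-Orson-Sch\"utz \cite{LOS1, LOS2}]
Framed flow categories with the same stable homotopy type are move equivalent.
\end{CONJ}

To our knowledge, the best result so far is that of \cite{LOS2}, which establishes the conjecture in homological width at most three. It proceeds by reduction to normal forms, and so depends on a classification of the stable homotopy types involved \cite{BH}. In another direction, Abouzaid and Blumberg \cite{AB} show that framed flow categories form a stable $\infty$-category equivalent to that of spectra. Thus flow categories with the same spectrum are linked by an invertible flow bimodule, but this does not break the bimodule into moves. Part {\sc iii} of our theorem shows that doing so meets a $K$-theoretic obstruction in general.

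Call a handle cancellation a \emph{collapse} if no third object flows into $x$ or $y$. There is then nothing to glue, and the move just deletes the two objects. We also allow the moduli spaces to carry labels in a group $G$, as they do in Morse theory when $G$ is the fundamental group.

\begin{MAIN}
Let $\scr F,\scr F'$ be framed flow categories with $N$ and $N'$ objects, all of whose gradings lie in $[a,b]$.
\begin{enumerate}
\item[\sc i.] They have the same stable homotopy type if and only if, after perturbation and stabilization, both are obtained by collapses from a single framed flow category $\scr D$. In particular, the conjecture of Lobb, Orson and Sch\"utz is true. {\sc(Cor.\,\ref{cor:los})}
\item[\sc ii.] When $\scr D$ exists, it can be chosen with at most $3000(N+N')$ objects, and with gradings in $[a,b+2]$. {\sc(Thm.\,\ref{thm:main})}
\item[\sc iii.] If $\scr F,\scr F'$ are labelled by $G$, then a labelled $\scr D$ exists if and only if there is an equivariant stable equivalence between them with zero Whitehead torsion. The analogue of {\sc i} therefore holds for $G$ exactly when $\Wh(G)=0$. {\sc(Thm.\,\ref{thm:main}, Cor.\,\ref{cor:wh})}
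\end{enumerate}
\end{MAIN}

A construction resembling ours is due to Bonciocat \cite{Bon}. To compare the spectrum of a Morse-Bott flow category with a Thom spectrum, he \emph{augments} the category by one extra index, whose moduli spaces consist of flow lines with a free endpoint. These encode the comparison map, which can then be analyzed one filtration quotient at a time; see \cite[\sc Ex.\,3.10, Thm.\,5.9, Rmk.\,6.4]{Bon}. Our construction goes in the opposite direction. Given any flow category and any homotopy class in its realization, we build an augmentation that encodes the class, again one filtration quotient at a time.

It is tempting to finish by lifting, step by step, a Whitehead deformation \cite{Whi} between the two cell complexes. However, such a lift has no reason to end at the given moduli spaces of $\scr F'$. Instead, we place both realizations in one cell complex which collapses to each of them, and produce all its other cells by augmenting $\scr F\sqcup\scr F'$. Neither category is touched, and the augmentations can be chosen to respect both sequences of collapses at once.

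\begin{RMK}
We treat finite flow categories whose critical loci are points, which is the setting of the conjecture. The proof bounds the number of moves, but it does not provide a practical algorithm for finding them, as \cite{LOS2} does in small width. No effort has been made to optimize the constant in {\sc ii}.
\end{RMK}

\subsection{Organization and Conventions}
In {\sc\S\ref{sec:def}} we recall framed flow categories, in the conventions of \cite{LS}. In {\sc\S\ref{sec:cjs}} we express the Cohen-Jones-Segal (CJS) construction through systems of Pontryagin-Thom maps, following \cite{CJS} and \cite[\sc\S5]{Bon}.

In {\sc\S\ref{sec:aug}} we construct the augmentations. This is a Pontryagin-Thom theorem for cell complexes. Such theorems have a long history, see \cite[Ch.\,VII]{BRS}, \cite{Coh} and \cite{AB}; we need one that is relative to a given flow category and controls which moduli spaces are empty.

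In {\sc\S\ref{sec:cw}} we build the cell complex, by the methods of Whitehead \cite{Whi}. The linear bound comes from a theorem of Carter and Keller \cite{CK}. The results are assembled in {\sc\S\ref{sec:main}}.

Throughout, $G$ is a discrete group and $R=\bb ZG$. A reader interested only in the conjecture may take $G$ to be trivial. We write $X^+$ for one-point compactification, and use the standard properties of torsion in $\Wh(G)=K_1(R)/\pm G$ from \cite{Mil}.

\section{Preliminaries on flow categories and their moves}\label{sec:def}

In this section we fix the definitions, and put the embeddings in a standard form near the boundary.

\begin{NOT}
Fix integers $K\ge1$ and $d\ge2$, and let $V_l=\bb R^d$ for $0\le l<K$. For $0\le n<m\le K$, put
\begin{align*}
\bb E_{n,m}&:=V_n\times\bb R_{\ge0}\times V_{n+1}\times\cdots\times\bb R_{\ge0}\times V_{m-1},\\
V_{n,m}&:=V_n\times\cdots\times V_{m-1},\qquad \bb F_m:=\bb R_{\ge0}\times\bb E_{0,m}.
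\end{align*}
Both $\bb F_0$ and $V_{K,K}$ are points. The half-line coordinate just before $V_l$ is called $t_l$, and $\partial^l$ denotes the face $t_l=0$. Thus
\[ \partial^l\bb E_{n,m}=\bb E_{n,l}\times\bb E_{l,m},\qquad \partial^n\bb F_m=\bb F_n\times\bb E_{n,m}. \]
A compact submanifold with corners of $\bb E_{n,m}$ is \emph{neat} if it is locally the zero set of a submersion, and is tangent to $\partial/\partial t_l$ wherever $t_l=0$.
\end{NOT}

\begin{DEF}\label{def:flow}
A \keywd{framed flow category} consists of a finite set of objects $x$, with gradings $|x|\in\{1,\ldots,K\}$, and of neat submanifolds $\scr M(x,y)\subset\bb E_{|y|,|x|}$ for $|x|>|y|$, with normal bundles identified with $V_{|y|,|x|}$. We require that:
\begin{itemize}
\item[\sc i.] $\partial^l\scr M(x,y)=\coprod_{|z|=l}\scr M(z,y)\times\scr M(x,z)$ as framed submanifolds, for $|y|<l<|x|$;
\item[\sc ii.] distinct moduli spaces lying in the same $\bb E_{n,m}$ are disjoint.
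\end{itemize}
We set $\scr M(x,y)=\varnothing$ if $|x|\le|y|$. A \keywd{$G$-labelling} consists of locally constant maps $\ell:\scr M(x,y)\to G$ such that $\ell(p,q)=\ell(q)\ell(p)$ on the faces in {\sc i}. From now on, ``flow category'' means a $G$-labelled framed flow category.
\end{DEF}

For trivial $G$ this is the notion of \cite[\S3]{LS}, with each moduli space identified with its image. The dimensions of the $V_l$ may differ there, but they become equal after stabilization. The range $\{1,\ldots,K\}$ of gradings is no restriction, since we may shift all categories under discussion by a common integer.

\begin{DEF}\label{def:moves}
A \keywd{perturbation} is a smooth isotopy of the embeddings and framings, through flow categories. A \keywd{stabilization} enlarges the spaces $V_l$, and adds the new coordinate vectors to the framings. Two objects $x,y$ form a \emph{free pair} if $\scr M(x,y)$ is a single point and
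\[ \scr M(u,x)=\scr M(u,y)=\varnothing\qquad\text{for all }u\notin\{x,y\}. \]
The remaining objects then form a flow category, and passing to it is called a \keywd{collapse}.
\end{DEF}

A collapse is the case of the handle cancellation of \cite{JLS} in which all the pieces $\scr M(x,v)\times\scr M(u,y)$ to be glued on are empty. This is all we need to know about the moves in order to prove the conjecture.

\begin{NOT}\label{not:psi}
For $\delta>0$, choose a smooth $\psi:\bb R_{\ge0}\to\bb R_{\ge0}$ with $\psi=0$ on $[0,\delta/2]$, with $\psi'>0$ on $(\delta/2,\infty)$, and with $\psi(t)=t$ for $t\ge\delta$. Put $\psi_s=(1-s)\id+s\psi$ for $s\in[0,1]$. Applying $\psi_s$ to every coordinate $t_l$ gives proper self-maps of the $\bb E_{n,m}$, also denoted $\psi_s$, which respect the product structure of the faces. A map or framed submanifold is \emph{collared} if, for some $\delta>0$ and every $l$, it is independent of $t_l$ on the region $t_l\le\delta$.
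\end{NOT}

\begin{LEM}\label{lem:collar}
Every flow category can be perturbed so that its moduli spaces are collared.
\end{LEM}

\begin{proof}
Wherever $\psi_s'(t_l)=0$ we have $\psi_s(t_l)=0$. By neatness, $\psi_s$ is therefore transverse to all moduli spaces. The preimages $\psi_s^{-1}\scr M(x,y)$, with the pulled-back framings and labels, satisfy {\sc Def.\,\ref{def:flow}} for every $s$, and they are collared for $s=1$.

To present this family as an isotopy, lift $\partial/\partial s$ to vector fields on the total spaces $\bigcup_s\{s\}\times\psi_s^{-1}\scr M(x,y)$, by induction on $|x|-|y|$. On the faces use the products of the lifts already chosen, and extend by a partition of unity. The flows identify the members of the family compatibly with composition.
\end{proof}

\section{The CJS construction for systems of Pontryagin-Thom maps}\label{sec:cjs}

In this section we replace moduli spaces by the maps which cut them out. These are easier to construct by homotopy theory.

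\begin{CONV}\label{conv:cx}
A \emph{complex} is a based CW complex on which $G$ acts, fixing the basepoint and permuting the other cells freely, with finitely many orbits, all of dimension at least $3$. We choose a representative in each orbit, and refer to these as \emph{the cells}. Subcomplexes are $G$-invariant, and maps between complexes are based and equivariant. The reduced cellular chains $C_*(Y)$ form a complex of based free $R$-modules, with incidence numbers $[x:y]\in R$.

All subcomplexes are simply connected. Hence the Hurewicz theorem gives
\begin{equation}\label{eq:hur}
\pi_n(Y^n,L)\cong H_n(Y^n,L)\qquad\text{for subcomplexes }Y^{n-1}\subset L\subset Y^n,
\end{equation}
and a map $f$ inducing an isomorphism on homology is a homotopy equivalence. Such a map has a torsion $\tau(f)\in\Wh(G)$.
\end{CONV}

\begin{DEF}\label{def:formal}
A complex $Z$ \keywd{collapses formally} to $L$ if there are subcomplexes $L=Z_0\subset\cdots\subset Z_s=Z$ such that $Z_i$ is obtained from $Z_{i-1}$ by adding two cells $x_i,y_i$, with $\dim x_i=\dim y_i+1$ and $[x_i:y_i]\in\pm G$. We call the $x_i$ the \emph{upper cells}. The inclusion $L\subset Z$ is then an equivalence with zero torsion.
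\end{DEF}

\begin{DEF}\label{def:sys}
A \keywd{system} $P$ consists of a finite set of objects with gradings in $\{1,\ldots,K\}$, and of based continuous maps
\[ P_x^n:\bb E_{n,|x|}^+\longrightarrow\bigvee_{|y|=n}\ \bigvee_{g\in G}V_{n,|x|}^+,\qquad 0\le n<|x|. \]
We write points of the target as $(y,g,w)$. On the face $\bb E_{n,l}\times\bb E_{l,|x|}$ we require that
\begin{equation}\label{eq:coh}
P_x^n(p,q)=(y,gh,(w',w))\qquad\text{if }P_x^l(q)=(z,g,w)\text{ and }P_z^n(p)=(y,h,w'),
\end{equation}
and that $P_x^n(p,q)$ be the basepoint if $P_x^l(q)$ or $P_z^n(p)$ is. A set of objects is \emph{closed} if, for each of its members $x$, the maps $P_x^n$ take values in the summands indexed by that set.
\end{DEF}

\begin{DEF}\label{def:real}
For an object $x$, let $e_x:=(\bb F_{|x|}\times V_{|x|,K})^+$. This is a disk of dimension $|x|+Kd$, with the basepoint on its boundary. The \keywd{realization} $|P|$ is the complex obtained by attaching one free orbit of disks $e_x$ for each $x$, where the face $\partial^ne_x$ is attached by
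\begin{equation}\label{eq:attach}
\id\wedge P_x^n\wedge\id:\ \bb F_n^+\wedge\bb E_{n,|x|}^+\wedge V_{|x|,K}^+\longrightarrow\bigvee_{|y|=n}\ \bigvee_{g\in G}g\cdot e_y.
\end{equation}
These maps agree on the intersections of faces, by \eqref{eq:coh}.
\end{DEF}

If $P_x^n$ takes a value other than the basepoint in a summand of $y$, then the attaching map of $e_x$ meets the interior of a translate of $e_y$, and conversely. So the closed sets of objects correspond exactly to the subcomplexes of $|P|$.

A flow category $\scr F$ determines a system. The framing identifies a tubular neighborhood of $\scr M(x,y)$ with $\scr M(x,y)\times(-\epsilon,\epsilon)^{(|x|-|y|)d}$. Fix a diffeomorphism $(-\epsilon,\epsilon)\cong\bb R$ tangent to the identity at $0$, send $(p,w)$ to $(y,\ell(p),w)$, and send the complement of the tubular neighborhoods to the basepoint. We denote the realization by $|\scr F|$. For trivial $G$, this is the CJS complex of \cite[\S3]{LS}, with compactified Euclidean spaces in place of boxes, and $\Sigma^{-Kd}|\scr F|$ is the stable homotopy type of $\scr F$.

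Stabilizing, or enlarging the range of allowed gradings, smashes every cell and attaching map with a sphere. It therefore suspends $|\scr F|$. A \keywd{stable equivalence} from $\scr F$ to $\scr F'$ is a homotopy equivalence $|\scr F|\to|\scr F'|$, for some common choice of these data. Suspension changes its torsion at most by a sign.

\begin{PROP}\label{prop:inv}
Perturbations and collapses induce equivalences of realizations with zero torsion. The same holds for a change of $\epsilon$.
\end{PROP}

\begin{proof}
A perturbation or a change of $\epsilon$ gives a family of systems parameterized by $[0,1]$. As in \cite[\sc Prop.\,5.7]{Bon}, apply {\sc Def.\,\ref{def:real}} with parameters, to get a complex with three cells $e_x\times\{0\}$, $e_x\times\{1\}$, $e_x\times(0,1)$ for each object. Taking the objects in order of grading, we see that it collapses formally to either end.

If $x,y$ is a free pair, then the other objects form a closed set, and $[x:y]$ is plus or minus the label of the point $\scr M(x,y)$. So a collapse gives a formal collapse of realizations.
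\end{proof}

\begin{DEF}\label{def:reg}
The \emph{zero set} of $P_x^n$ is the preimage of the set of points $(y,g,0)$. A system is \keywd{regular} if:
\begin{itemize}
\item[\sc i.] every $P_x^n$ is collared;
\item[\sc ii.] every $P_x^n$ is a smooth submersion near its zero set;
\item[\sc iii.] the zero sets of $P_x^n$ and $P_{x'}^n$ are disjoint whenever $x\ne x'$ and $|x|=|x'|$.
\end{itemize}
A regular system determines a flow category. Namely, $\scr M(x,y)$ is the preimage of the points $(y,g,0)$, labelled by $g$ and framed by the derivative of $P_x^{|y|}$. It is compact because $P_x^{|y|}$ is based, it is neat by {\sc i} and {\sc ii}, and its faces are as required by \eqref{eq:coh}. The system of a collared flow category is regular for small $\epsilon$, and it determines that same flow category.
\end{DEF}

\section{Augmenting a flow category by prescribed cells}\label{sec:aug}

In this section we show that any cell attached to the realization of a flow category comes from an extra object. We use two classical facts, see \cite[Cor.\,4.24, Prop.\,4.28]{Hat}. If a CW complex $W$ is $(D-1)$-connected, then all iterated suspension maps on $\pi_i(W)$ are isomorphisms for $i<2D-1$ (Freudenthal). If both $W$ and the CW pair $(X,W)$ are $r$-connected, then $\pi_i(X,W)\to\pi_i(X/W)$ is an isomorphism for $i\le2r$ (excision).

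\begin{THM}[Augmentation]\label{thm:aug}
Let $P$ be a regular system, let $1\le m\le K$, and put $\nu=m+Kd$. Let $O$ be a closed set of objects of gradings less than $m$, let $X\subset|P|$ be the corresponding subcomplex, and let $\alpha\in\pi_{\nu-1}(X)$. Then $P$ extends to a regular system with one more object $x$, of grading $m$, such that:
\begin{itemize}
\item[\sc i.] $O\cup\{x\}$ is closed, and the attaching map $\partial e_x\to X$ represents $\alpha$;
\item[\sc ii.] $\scr M(x,y)$ is a single point whenever $|y|=m-1$ and $[x:y]\in\pm G$.
\end{itemize}
\end{THM}

\begin{proof}
Let $X_n$ be the quotient of $X$ by the cells of grading less than $n$, and let $\alpha_n\in\pi_{\nu-1}(X_n)$ be the image of $\alpha$. Maps $P_x^l$ for $l\ge n$, with values in the summands of $O$ and satisfying \eqref{eq:coh}, define a map
\[ a_n:\partial e_x\to X_n. \]
It is given by \eqref{eq:attach} on the faces $\partial^l$ with $l\ge n$, and is constant on the other faces. We construct the $P_x^n$ by descending induction on $n$, so that they satisfy the conditions of {\sc Def.\,\ref{def:reg}} and $[a_n]=\alpha_n$. There is nothing to do for $n=m$, as $X_m$ is a point. At the end, $X_1=X$ and $a_1$ is the attaching map, since there are no objects of grading $0$.

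Suppose then that $1\le n<m$, and that $[a_{n+1}]=\alpha_{n+1}$. Write $\bb E=\bb E_{n,m}$, and put
\[ W_0:=\bigvee_{y\in O,\ |y|=n}\ \bigvee_{g\in G}V_{n,m}^+,\qquad W:=(\bb F_n^+/\partial\bb F_n^+)\wedge W_0\wedge V_{m,K}^+. \]
Thus $W$ is an iterated suspension of $W_0$. It is also the subcomplex of $X_n$ formed by the cells of grading $n$, so that $X_n/W=X_{n+1}$. The spheres in $W_0$ have dimension $D=(m-n)d$, while $\dim\bb E=D+m-n-1<2D-1$ because $d\ge2$. Hence
\begin{equation}\label{eq:freud}
\pi_{\dim\bb E}(W_0)\cong\pi_{\nu-1}(W),\qquad\pi_{\dim\bb E-1}(W_0)\cong\pi_{\nu-2}(W)
\end{equation}
by suspension. Both $W$ and $(X_n,W)$ are $Kd$-connected, and $\nu-1\le2Kd$, so also
\begin{equation}\label{eq:exc}
\pi_{\nu-1}(X_n,W)\cong\pi_{\nu-1}(X_{n+1}).
\end{equation}

Formula \eqref{eq:coh} prescribes $P_x^n$ on each face of $\bb E$. On the intersection of two faces, both prescriptions are the same threefold composite, by \eqref{eq:coh} for the maps already given. We obtain a map $\beta:(\partial\bb E)^+\to W_0$. If $n=m-1$, then $\partial\bb E$ is empty; otherwise $\bb E^+$ is a disk bounded by the sphere $(\partial\bb E)^+$.

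\smallskip
\emph{Step 1: $\beta$ extends over $\bb E^+$.} Let $\Phi=\partial^ne_x$, and let $\Psi$ be the union of the other faces of $e_x$. These are complementary disks in the sphere $\partial e_x$. The maps chosen so far already define $a_n$ on $\Psi$. On the common boundary
\[ \partial\Psi=\partial\Phi=(\partial\bb F_n\times\bb E\times V_{m,K})^+\cup(\bb F_n\times\partial\bb E\times V_{m,K})^+, \]
this map is constant on the first piece, and equals $\id\wedge\beta\wedge\id$ on the second. In particular it takes $\partial\Psi$ into $W$, and defines a class $\xi\in\pi_{\nu-1}(X_n,W)$.

Under \eqref{eq:exc}, the class $\xi$ corresponds to $[a_{n+1}]=\alpha_{n+1}$. Hence $\xi$ is the image of the absolute class $\alpha_n$, and so $\partial\xi=0$ in $\pi_{\nu-2}(W)$. If $\partial\bb E\ne\varnothing$, the first piece above is a disk, and collapsing it shows that $\partial\xi$ is the iterated suspension of $[\beta]$, up to sign. By \eqref{eq:freud}, $\beta$ is null-homotopic. So in all cases it extends to a map $P_x^n:\bb E^+\to W_0$.

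\smallskip
\emph{Step 2: the extension can be chosen so that $[a_n]=\alpha_n$.} Any extension defines $a_n$ on all of $\partial e_x$, and takes $\Phi$ into $W$. Thus $[a_n]$ and $\alpha_n$ both have image $\xi$ in the relative group, and their difference comes from $\pi_{\nu-1}(W)$.

Two extensions of $\beta$ differ by an element of $\pi_{\dim\bb E}(W_0)$, and every element occurs. The corresponding maps $a_n$ agree on $\Psi$, and on $\Phi$ they are given by \eqref{eq:attach}. So their classes differ by the image in $X_n$ of the iterated suspension of that element, up to sign. By \eqref{eq:freud}, we can correct the extension to get $[a_n]=\alpha_n$. This equality persists under homotopies of $P_x^n$ relative to $(\partial\bb E)^+$.

\smallskip
\emph{Step 3: regularity.} Let $\delta$ be a common collar width for all the maps given so far. Then $\beta$ is collared with width $\delta$, so $\beta\circ\psi_s=\beta$ in {\sc Not.\,\ref{not:psi}}. We may thus replace $P_x^n$ by $P_x^n\circ\psi_1$. On the region $t_l\le\delta/2$, the new map is obtained from $\beta$ by setting $t_l=0$. It is therefore collared. By \eqref{eq:coh}, near its zero set in that region it is a product of smooth submersions. Relative smoothing and transversality now give condition {\sc ii} of {\sc Def.\,\ref{def:reg}} everywhere, by a homotopy supported away from a smaller collar.

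When $n=m-1$, the map $P_x^n$ goes from a $d$-sphere to a wedge of $d$-spheres. Its homotopy class is determined by its degrees, which are, up to sign, the coefficients of the elements $[x:y]\in\bb ZG$. In this case we choose a regular representative in which the number of preimages of each $(y,g,0)$ is the absolute value of the degree. This gives assertion {\sc ii} of the theorem.

Finally, let $x'$ be another object of grading $m$. In the collar of $\partial^l\bb E$, the zero sets of $P_x^n$ and $P_{x'}^n$ project into the zero sets of $P_x^l$ and $P_{x'}^l$, which are disjoint by induction. So they can meet only away from the collars. Both have dimension $m-n-1$, and $2(m-n-1)<\dim\bb E$. By general position, precomposing $P_x^n$ with a small isotopy, compactly supported in the interior, makes them disjoint for all $x'$. This does not change the number of points in any moduli space, and completes the induction.
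\end{proof}

\begin{THM}[Relative realization]\label{thm:real}
Let $P_0$ be a regular system. Let $Z$ be a complex containing $|P_0|$ as a subcomplex, with cells of dimensions between $Kd+1$ and $Kd+K$. Then $P_0$ extends to a regular system $P$ whose objects are the cells of $Z$, graded by $|x|=\dim x-Kd$, such that:
\begin{itemize}
\item[\sc i.] the cells of any subcomplex of $Z$ form a closed set;
\item[\sc ii.] if $x$ is not an object of $P_0$ and $[x:y]\in\pm G$ in $Z$, then $\scr M(x,y)$ is a single point.
\end{itemize}
\end{THM}

\begin{proof}
We add the cells outside $|P_0|$ in order of dimension. Suppose that we have reached a subcomplex $Z'$, and a regular system $P'$ satisfying {\sc i} and {\sc ii} for $Z'$. For a subcomplex $L\subset Z'$, write $X_L\subset|P'|$ for the subcomplex with the same cells. As part of the induction, we maintain a cellular map $\theta:|P'|\to Z'$ such that
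\begin{equation}\label{eq:carried}
\theta(X_L)\subset L\ \text{ for every }L,\qquad\theta_*(e_y)=\pm y\ \text{ on cellular chains}.
\end{equation}
At the start, $\theta$ is the identity of $|P_0|$. By \eqref{eq:carried}, each restriction $X_L\to L$ is an isomorphism on chains, hence a homotopy equivalence.

Let $x$ be the next cell, and let $L$ be the smallest subcomplex containing the image of its attaching map $\varphi$. All cells of $L$ have smaller dimension than $x$. Apply {\sc Thm.\,\ref{thm:aug}} to $X_L$ and to the class $\alpha$ with $\theta_*\alpha=[\varphi]$. A homotopy in $L$ between $\varphi$ and the image of the new attaching map extends $\theta$ to a map $e_x\to L\cup x$, of degree $\pm1$ on $x$. We extend it equivariantly over the orbit.

Every subcomplex containing $x$ contains $L$. Hence {\sc i} and \eqref{eq:carried} continue to hold. By \eqref{eq:carried}, the incidence numbers of $e_x$ and of $x$ agree up to sign, so {\sc ii} follows from {\sc Thm.\,\ref{thm:aug}-ii}.
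\end{proof}

\section{Common expansions of cell complexes, and their size}\label{sec:cw}

In this section we construct the complex to which {\sc Thm.\,\ref{thm:real}} will be applied. All mapping cylinders are reduced.

\begin{DEF}
A cellular map $f:Y\to Y'$ is \keywd{triangular} if the cells can be enumerated as $y_1,\ldots,y_r$ and $y_1',\ldots,y_r'$, in order of nondecreasing dimension, so that
\[ f_*(y_i)\in\pm G\cdot y_i'+\sum_{j<i}R\cdot y_j'\qquad\text{for all }i. \]
\end{DEF}

\begin{LEM}\label{lem:cyl}
The cylinder of any cellular map collapses formally to its target. A triangular map is homotopic to one whose cylinder also collapses formally to its source. In both cases the upper cells are those of the form $y\times(0,1)$.
\end{LEM}

\begin{proof}
For the first claim, start from the target and add the pairs $y\times(0,1)$, $y$ in order of dimension.

For the second, let $Y_i$ and $Y_i'$ be the subcomplexes formed by the first $i$ cells. We arrange that $f(Y_i)\subset Y_i'$, by induction on $i$. If $\dim y_i=n$, the class of $f|_{y_i}$ in $\pi_n((Y')^n,Y_i')$ is zero, by triangularity and \eqref{eq:hur}. So $f|_{y_i}$ can be deformed into $Y_i'$, relative to its boundary and within $(Y')^n$. Extend this to an equivariant homotopy through cellular maps, stationary on $Y_{i-1}$. The chain map is unchanged.

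Now start from the source, and add the pairs $y_i\times(0,1)$, $y_i'$ in order. Each stage is a subcomplex, and the incidence number of each pair lies in $\pm G$.
\end{proof}

\begin{LEM}\label{lem:basis}
Let $Y$ be a complex, and choose an ordered basis of each $C_n(Y)$. There are a complex $\widetilde Y$ and a cellular map $\widetilde Y\to Y$ which takes the cells of $\widetilde Y$ bijectively to the chosen basis elements.
\end{LEM}

\begin{proof}
Suppose that $\theta:\widetilde Y^{n-1}\to Y^{n-1}$ has been constructed. It is an isomorphism on chains, hence an equivalence. By \eqref{eq:hur}, each chosen element of $C_n(Y)$ is represented by a map $(D^n,S^{n-1})\to(Y^n,Y^{n-1})$. After a homotopy, its restriction to $S^{n-1}$ is $\theta\circ\varphi$ for some $\varphi:S^{n-1}\to\widetilde Y^{n-1}$. Attach a free orbit of cells along $\varphi$, and extend $\theta$ by the representative.
\end{proof}

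The next lemma is needed only for the linear bound. It is known; we include the reduction to rank three, which is due to Tavgen' \cite{Tav}.

\begin{LEM}\label{lem:ck}
For $r\ge3$, every element of ${\rm GL}_r(\bb Z)$ is a product of $96$ upper or lower triangular matrices with diagonal entries $\pm1$.
\end{LEM}

\begin{proof}
Let $U^\pm\subset{\rm SL}_r(\bb Z)$ be the two unitriangular subgroups. It suffices to prove that $S_r:=(U^+U^-)^{48}$ is all of ${\rm SL}_r(\bb Z)$. For $r=3$, this follows from the theorem of Carter and Keller \cite{CK} that every element of ${\rm SL}_3(\bb Z)$ is a product of at most $48$ elementary matrices.

For $r>3$, let $H\cong{\rm SL}_{r-1}(\bb Z)$ be the upper left or the lower right block. Then $U^\pm=(U^\pm\cap H)N^\pm$, where $N^\pm\subset U^\pm$ consists of the matrices for which this block is the identity. The group $H$ normalizes $N^\pm$. Moving the factors from $H$ to the left, we find by induction that
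\[ S_r=S_{r-1}(N^+N^-)^{48}=H(N^+N^-)^{48}. \]
So $S_r$ is invariant under left multiplication by both blocks, and these generate ${\rm SL}_r(\bb Z)$.
\end{proof}

\begin{THM}\label{thm:cw}
Let $f:L\to L'$ be an equivalence with $\tau(f)=0$, between complexes with $N$ and $N'$ cells, all of dimensions in $[p,q]$, where $p\ge3$. There is a complex $Z\supset L\vee L'$, with cells of dimensions in $[p,q+2]$, which collapses formally both to $L$ and to $L'$, in such a way that no upper cell lies in $L\vee L'$. If $G$ is trivial, then $Z$ can be chosen with at most $3000(N+N')$ cells.
\end{THM}

\begin{proof}
Make $f$ cellular, and let $Y$ be its mapping cylinder. By a \emph{pad} we mean a free orbit of disks $D^{n+1}$, wedged at a boundary point, with one cell in each of the dimensions $n$ and $n+1$, where $p\le n\le q$. We will enlarge $Y$ several times by wedging on pads. It always collapses formally to $L'$, and the inclusion of the source end $L\subset Y$ remains an equivalence with zero torsion.

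\smallskip
\emph{Step 1: an isomorphism on chains.} The free chain complex $Q=C_*(Y)/C_*(L)$ is contractible. Its modules of boundaries $B_n\subset Q_n$ satisfy $Q_{n+1}\cong B_{n+1}\oplus B_n$, so they are stably free, and they vanish unless $p\le n\le q$. A pad adds a copy of $R$ to $B_n$. After padding, we may therefore choose a basis of every $B_n$.

For each basis element $c\in B_n$, choose $\tilde c\in C_{n+1}(Y)$ whose image in $Q$ has boundary $c$. The elements $\tilde c$ and $\partial\tilde c$, together with the cells of $L$, form a basis of $C_*(Y)$. Let $Y_0$ be the wedge of a new copy of $L$ with one pad for each $c$. It collapses formally to $L$. Define $\phi:Y_0\to Y$ to be the inclusion on $L$, and on the pad of $c$ to be a representative of $\tilde c\in\pi_{n+1}(Y^{n+1},Y^n)$. Then $\phi$ is cellular, and is an isomorphism on chains. Let $T_n$ be its matrix in degree $n$.

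\smallskip
\emph{Step 2: triangular factors.} Since $L\subset Y_0$ and $L\subset Y$ have zero torsion, so does $\phi$. That is,
\[ \sum_n(-1)^n[T_n]=0\quad\text{in }\Wh(G). \]
Changing the basis of $B_n$ by an invertible matrix $S$, and the lifts $\tilde c$ accordingly, adds $[S]$ to both $[T_n]$ and $[T_{n+1}]$. After padding, $[S]$ can be any prescribed class. Working upwards, we arrange that $[T_n]=0$ for $n\le q$, and then also $[T_{q+1}]=0$.

Adding the same pad to $Y$ and $Y_0$ adds an identity block to two of the matrices. After enough of this, each $T_n^{-1}$ is a product of elementary matrices and of diagonal matrices with entries in $\pm G$. Inserting identity factors, we may assume that the number $k$ of factors is the same for all $n$.

If $G$ is trivial, we proceed more economically. The $B_n$ are already free and $\Wh(G)=0$. For each dimension in which the cylinder has cells, add three pads having a cell in that dimension. Then $Y$ has $r\le7(2N+N')$ cells, and every nonzero $C_n(Y)$ has rank at least three. By {\sc Lem.\,\ref{lem:ck}}, each $T_n^{-1}$ is a product of $k=96$ triangular matrices.

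\smallskip
\emph{Step 3: the complex $Z$.} Apply {\sc Lem.\,\ref{lem:basis}} $k$ times, once for each factor. This gives a diagram
\[ Y_0\longleftarrow Y_1\longleftarrow\cdots\longleftarrow Y_k\longrightarrow Y \]
in which the composite $Y_k\to Y_0$ has matrices $T_n^{-1}$, and the last arrow is this composite followed by $\phi$. The last arrow thus has identity matrices. All the arrows are triangular, since the cells in each dimension may be listed in either order. Deform each arrow as in {\sc Lem.\,\ref{lem:cyl}}, and let $Z$ be the union of the $k+1$ mapping cylinders.

Each cylinder collapses formally to both of its ends. Hence $Z$ collapses formally to $Y_0$, and from there to $L\subset Y_0$. It also collapses formally to $Y$, and from there to $L'\subset Y$. These copies of $L$ and $L'$ meet only at the basepoint. Every upper cell is a cylinder cell or the top cell of a pad, so it lies in neither of them.

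The cells of $Y$ and of the $Y_j$ have dimensions in $[p,q+1]$, so those of $Z$ have dimensions in $[p,q+2]$. For trivial $G$, their number is
\[ (2k+3)r\le195\cdot14\,(N+N')\le3000(N+N').\qedhere \]
\end{proof}

\section{Completeness of the moves, and the torsion obstruction}\label{sec:main}

In this section we combine {\sc\S\ref{sec:aug}} and {\sc\S\ref{sec:cw}} to prove the results stated in the Introduction.

\begin{THM}[Main result]\label{thm:main}
Let $\scr F,\scr F'$ be $G$-labelled framed flow categories with $N$ and $N'$ objects, and with gradings in $[a,b]$. The following are equivalent:
\begin{itemize}
\item[\sc i.] There is a stable equivalence from $\scr F$ to $\scr F'$ with zero torsion.
\item[\sc ii.] After perturbation and stabilization, both $\scr F$ and $\scr F'$ are obtained by collapses from one flow category $\scr D$, with gradings in $[a,b+2]$.
\item[\sc iii.] $\scr F$ and $\scr F'$ are related by a finite sequence of perturbations, stabilizations, collapses, and their inverses.
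\end{itemize}
If $G$ is trivial, then $\scr D$ can be chosen with at most $3000(N+N')$ objects.
\end{THM}

\begin{proof}
Clearly {\sc ii} implies {\sc iii}, and {\sc iii} implies {\sc i} by {\sc Prop.\,\ref{prop:inv}}.

Assume {\sc i}. Shift the gradings and stabilize so that $1\le a$, $b+2\le K$, and the equivalence is given by a map $f:|\scr F|\to|\scr F'|$. By {\sc Lem.\,\ref{lem:collar}}, we may take both categories to be collared. Translating $\scr F'$ by one large vector in each $V_l$ is a further perturbation, which makes its moduli spaces disjoint from those of $\scr F$. By {\sc Prop.\,\ref{prop:inv}}, we still have an equivalence $f$ with $\tau(f)=0$. The system $P_0$ of $\scr F\sqcup\scr F'$ is now regular, and $|P_0|=|\scr F|\vee|\scr F'|$.

Let $Z\supset|P_0|$ be the complex given by {\sc Thm.\,\ref{thm:cw}}. Its cells have dimensions in $[a+Kd,\,b+2+Kd]$, so {\sc Thm.\,\ref{thm:real}} extends $P_0$ to a regular system $P$ whose objects are the cells of $Z$. Let $\scr D$ be the flow category of $P$. It has the required gradings and number of objects. It contains $\scr F$ and $\scr F'$, with their moduli spaces, embeddings, framings and labels unchanged.

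Consider a formal collapse $|\scr F|=Z_0\subset\cdots\subset Z_s=Z$ as in {\sc Thm.\,\ref{thm:cw}}, with pairs $x_i,y_i$. By {\sc Thm.\,\ref{thm:real}-i}, the cells of each $Z_i$ form a closed set. They therefore span a flow category $\scr D_i$, and
\[ \scr M(u,x_i)=\scr M(u,y_i)=\varnothing\qquad\text{for all objects $u$ of }\scr D_{i-1}. \]
The upper cell $x_i$ is not an object of $P_0$, so $\scr M(x_i,y_i)$ is a single point by {\sc Thm.\,\ref{thm:real}-ii}. Thus $x_i,y_i$ is a free pair in $\scr D_i$, and deleting it gives $\scr D_{i-1}$. This reduces $\scr D$ to $\scr F$ by collapses. The same argument, applied to the other formal collapse of $Z$, reduces $\scr D$ to $\scr F'$.
\end{proof}

\begin{COR}[The conjecture of Lobb, Orson and Sch\"utz]\label{cor:los}
Two unlabelled framed flow categories have the same stable homotopy type if and only if they satisfy condition {\sc ii} of {\sc Thm.\,\ref{thm:main}}. In particular, they are then move equivalent.
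\end{COR}

\begin{proof}
Having the same stable homotopy type means that there is a stable equivalence. Its torsion vanishes, because the Whitehead group of the trivial group is zero. Now apply {\sc Thm.\,\ref{thm:main}}, and recall that a collapse is a handle cancellation.
\end{proof}

All the moves preserve the stable homotopy type \cite{JLS, LOS1}. So the effect of any handle cancellation, handle slide or extended Whitney trick can be achieved by collapses and their inverses, up to perturbation and stabilization.

\begin{COR}\label{cor:wh}
The existence of a stable equivalence implies the conditions of {\sc Thm.\,\ref{thm:main}} for all pairs of $G$-labelled flow categories if and only if $\Wh(G)=0$.
\end{COR}

\begin{proof}
If $\Wh(G)=0$, every stable equivalence has zero torsion. Otherwise, choose an invertible matrix $(S_{ij})$ over $R$ with nonzero class in $\Wh(G)$. Let $\scr F$ have objects $x_i$ in grading $2$ and $y_j$ in grading $1$. Let $\scr M(x_i,y_j)$ be a finite set of framed, labelled points whose signed count in $R$ is $S_{ij}$. Then $|\scr F|$ is acyclic, so $\scr F$ is stably equivalent to the empty flow category. The realization of the latter is a point, so there is only one such equivalence, and its torsion is $\pm[S]\ne0$.
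\end{proof}

\begin{EXP}
Let $G=\bb Z/5$, with generator $g$. The unit $g+g^{-1}-1$ has inverse $g^2+g^{-2}-1$, and is nontrivial in $\Wh(G)$, see \cite{Mil}. The corresponding flow category has two objects, joined by three flow lines. Its realization is contractible, but no sequence of labelled collapses and their inverses makes it empty. Once the labels are forgotten, such a sequence exists by {\sc Cor.\,\ref{cor:los}}.
\end{EXP}

\begin{thebibliography}{99}

\bibitem{AB} M.~Abouzaid and A.~J.~Blumberg. Foundation of Floer homotopy theory I: Flow categories. arXiv:2404.03193, 2024.

\bibitem{BH} H.~J.~Baues and M.~Hennes. The homotopy classification of $(n-1)$-connected $(n+3)$-dimensional polyhedra, $n\ge4$. \emph{Topology}, 30:373--408, 1991.

\bibitem{Bon} C.~M.~Bonciocat. Revisiting the Cohen-Jones-Segal construction in Morse-Bott theory. arXiv preprint, September 2024.

\bibitem{BRS} S.~Buoncristiano, C.~P.~Rourke and B.~J.~Sanderson. \emph{A geometric approach to homology theory}. London Math. Soc. Lecture Note Series 18, Cambridge University Press, 1976.

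\bibitem{CK} D.~Carter and G.~Keller. Elementary expressions for unimodular matrices. \emph{Comm. Algebra}, 12:379--389, 1984.

\bibitem{Coh} R.~L.~Cohen. Floer homotopy theory, realizing chain complexes by module spectra, and manifolds with corners. In \emph{Algebraic topology}, Abel Symp. 4, pages 39--59. Springer, 2009.

\bibitem{CJS} R.~L.~Cohen, J.~D.~S.~Jones and G.~B.~Segal. Floer's infinite-dimensional Morse theory and homotopy theory. In \emph{The Floer memorial volume}, Progr. Math. 133, pages 297--325. Birkh\"auser, 1995.

\bibitem{Hat} A.~Hatcher. \emph{Algebraic topology}. Cambridge University Press, 2002.

\bibitem{JLS} D.~Jones, A.~Lobb and D.~Sch\"utz. Morse moves in flow categories. \emph{Indiana Univ. Math. J.}, 66:1603--1657, 2017.

\bibitem{LS} R.~Lipshitz and S.~Sarkar. A Khovanov stable homotopy type. \emph{J. Amer. Math. Soc.}, 27:983--1042, 2014.

\bibitem{LOS1} A.~Lobb, P.~Orson and D.~Sch\"utz. Framed cobordism and flow category moves. \emph{Algebr. Geom. Topol.}, 18:2821--2858, 2018.

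\bibitem{LOS2} A.~Lobb, P.~Orson and D.~Sch\"utz. A calculus for flow categories. \emph{Adv. Math.}, 409, 2022.

\bibitem{Mil} J.~Milnor. Whitehead torsion. \emph{Bull. Amer. Math. Soc.}, 72:358--426, 1966.

\bibitem{Tav} O.~I.~Tavgen'. Bounded generation of Chevalley groups over rings of algebraic $S$-integers. \emph{Math. USSR-Izv.}, 36:101--128, 1991.

\bibitem{Whi} J.~H.~C.~Whitehead. Simple homotopy types. \emph{Amer. J. Math.}, 72:1--57, 1950.

\end{thebibliography}

\end{document}
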